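\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm,enumitem,geometry}
\usepackage[round]{natbib}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\E}{{\mathsf E}}
\renewcommand{\P}{{\mathsf P}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Ccal}{{\mathcal C}}
\newcommand{\Fcal}{{\mathcal F}}
\newcommand{\Pcal}{{\mathcal P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\interior}{int}
\DeclareMathOperator*{\essinf}{ess\,inf}
\setlist[enumerate]{label=(\roman*)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Minimum curvature flow in non-convex domains:\\ uniqueness up to dimension four}
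\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For how long can a normalized martingale be kept, with certainty, in a compact domain $K\subset\R^d$, and does it help to let it touch the boundary? Larsson and Ruf showed that the optimal time solves the arrival time equation of minimum curvature flow. They proved uniqueness for this equation when affine maps close to the identity move $K$ into its interior, and left open the case of non-convex domains with smooth boundary. We show that the answer depends on the dimension. Uniqueness holds in every $C^1$ domain if $d\le4$, and fails in some $C^\infty$ domain for each $d\ge5$. It also holds in all Lipschitz domains if $d\le3$, and in Lipschitz polyhedra of any dimension. For an arbitrary compact set we identify the smallest and the largest solution.

\bigskip
\textbf{MSC 2020 Classification:} 93E20; 35J60; 49L25; 53E10

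\bigskip
\textbf{Keywords:} Curvature flow, State constraints, Comparison principle, Viscosity solutions
\end{abstract}

\section{Introduction and main results}\label{S_main}

Let $d\ge2$, let $K\subset\R^d$ be compact, and write $O$ for its interior. Consider continuous martingales $X$ normalized by $\tr\langle X\rangle(t)\equiv t$. One can ask for the longest time during which such a martingale can be kept in $K$ with probability one. One can also ask this when the martingale must keep a positive distance from $\partial K$. Do the two answers agree? This question turns out to be equivalent to uniqueness for the arrival time equation of minimum curvature flow. Our purpose is to settle it for domains with smooth boundary.

We use the framework of \citet{LR24}. Let $\Pcal_x$ be the set of laws on $C(\R_+,\R^d)$ under which the coordinate process $X$ is a martingale with $X(0)=x$ and $\tr\langle X\rangle(t)\equiv t$. For a compact set $L$, put
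\[
v_L(x)=\sup_{\P\in\Pcal_x}\P\text{-}\essinf\tau_L,\qquad \tau_L=\inf\{t\ge0\colon X(t)\notin L\}.
\]
The two quantities to be compared are
\begin{equation}\label{eq_vw}
v=v_K\qquad\text{and}\qquad w=\sup\{v_L\colon L\subset O\text{ compact}\}.
\end{equation}
Note that $w\le v$, and that $w$ vanishes outside $O$. \citet[Theorem~1.1]{LR24} proved that $v$ solves
\begin{equation}\label{PDE}
F(\nabla u,\nabla^2u)=1,\qquad F(p,M)=\min\left\{-\tfrac12\sigma^\top M\sigma\colon|\sigma|=1,\ \sigma^\top p=0\right\}.
\end{equation}
Here and below, a \emph{solution} is an upper semicontinuous viscosity solution in $O$ with zero boundary condition in the viscosity sense; the definition is recalled in Section~\ref{S_extremal}. Their Theorem~1.2 states that $v$ is the only solution if there are invertible affine maps $T_\lambda\to I$ with $T_\lambda(K)\subset O$. Their Remark~1.3 poses the problem of non-convex domains with smooth boundary.

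We call a compact set a \emph{Lipschitz, $C^1$, or $C^\infty$ domain} if near each boundary point it is, in suitable coordinates, the epigraph of a function of that class. Our main result is the following.

\begin{theorem}\label{T_main}
If $d\le4$, then $v$ is the unique solution of \eqref{PDE} in every $C^1$ domain $K\subset\R^d$. If $d\ge5$, there is a connected $C^\infty$ domain $K\subset\R^d$ in which \eqref{PDE} has more than one solution.
\end{theorem}

Both halves hold in stronger forms. Call $\xi\in\R^d$ an \emph{inward direction} at $x\in K$ if $y+t\zeta\in O$ for all $y\in K$ near $x$, all $\zeta$ near $\xi$, and all $t$ in some fixed interval $(0,\eps)$. The set $C(x)$ of inward directions is the interior of Clarke's tangent cone; see \citet{Roc79}. In a Lipschitz domain it is never empty. We call a Lipschitz domain \emph{regular} if every $\xi$ such that $x+t\xi\in K$ for all small $t\ge0$ lies in the closure of $C(x)$. All $C^1$ domains are regular. So are domains given locally by finitely many $C^1$ inequalities $g_i\ge0$ where the $g_i$ have positive derivative in a common direction. The next theorem is proved in Sections~\ref{S_inward} and~\ref{S_comparison}. An upper (lower) star denotes the upper (lower) semicontinuous envelope.

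\begin{theorem}\label{T_unique}
Let $K\subset\R^d$ be a Lipschitz domain, and assume one of the following:
\begin{enumerate}
\item\label{U1} $d\le3$;
\item\label{U2} $d=4$ and $K$ is regular;
\item\label{U3} $\partial K$ is covered by countably many subsets of $K$, each of which is a compact convex set or the boundary of one.
\end{enumerate}
Then $u\le\tilde u^*$ for every subsolution $u$ and every supersolution $\tilde u$, and $v$ is the unique solution of \eqref{PDE}. Moreover, $v$ is continuous in $O$, and $v(x)=\lim_{t\downarrow0}v(x+t\xi)$ for all $x\in K$ and $\xi\in C(x)$.
\end{theorem}

\begin{example}
Condition~\ref{U3} holds in any dimension for finite unions of convex polytopes, and for the shell $\{1\le|x|\le2\}$. The shell does not satisfy the affine condition. Indeed, an affine map close to the identity that sends it into its interior must shrink the outer ball and enlarge the inner one, so its determinant would be both less than and greater than one.
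\end{example}

When uniqueness fails, the solutions can be far apart. The following is proved in Section~\ref{S_counter}.

\begin{theorem}\label{T_counter}
For every $d\ge5$ and $\eps>0$ there is a connected $C^\infty$ domain $K\subset\R^d$ such that $\max v\ge1$, while another solution of \eqref{PDE} is bounded by $\eps$.
\end{theorem}

Both theorems rest on a description of the extreme solutions that needs no assumption on $K$. It also shows that the domains in Theorem~\ref{T_counter} are exceptional. The proof is in Section~\ref{S_extremal}.

\begin{theorem}\label{T_extremal}
Let $K\subset\R^d$ be compact. Then $w^*$ is the smallest and $v$ the largest solution of \eqref{PDE}. Thus uniqueness holds if and only if $w^*=v$. If $(K_r)_{r>0}$ are compact sets with $K_r\subset\interior(K_{r'})$ for $r<r'$, then uniqueness holds in $K_r$ for all but countably many $r$.
\end{theorem}

The uniqueness theorem of Larsson and Ruf is one way of verifying this criterion: their hypothesis gives $w(T_\lambda x)\ge c_\lambda v(x)$ with $c_\lambda\to1$.

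\begin{remark}
Theorem~\ref{T_main} gives the exact range of dimensions for every boundary class from $C^1$ to $C^\infty$. Among Lipschitz domains we leave one case undecided, namely non-regular domains in $\R^4$. We also do not know whether the domain in Theorem~\ref{T_counter} can have real analytic boundary.
\end{remark}

Let us place these results in the literature. Equation \eqref{PDE} is an arrival time form of the flow of \citet{AS96} in codimension $d-1$. Its stochastic representation is related to the work of \citet{ST03}, and it determines time horizons for relative arbitrage \citep{LR21}. For $d=2$ it describes the positive curvature flow of \citet{KS06}, who raised the question of uniqueness in their Section~1.8. \citet{Liu11} showed that fattening of that flow destroys the comparison principle, with a figure eight as the example, and \citet[Example~4.3]{LR24} obtained non-uniqueness for two tangent discs. Neither domain is Lipschitz. \citet{LSS25} treat a more general family of operators, and prove uniqueness when similarities close to the identity move $K$ strictly around itself. We know of no earlier uniqueness theorem for \eqref{PDE} that dispenses with a global deformation of this kind. Related flows with obstacles are studied by \citet{Mis24} and \citet{GMRR24}.

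The comparison of open and closed state constraints is a classical theme in control theory; see \citet{Son86} and \citet{BN12}. The usual tool is a control that pushes the state inward. No such control exists here, because a martingale has no drift. Instead we replace $X$ by $X+\eps Z$, where $Z$ is a martingale that points into $K$ whenever $X$ is on the boundary. Finding a martingale in a moving cone is also the problem of finding a consistent price system under transaction costs. The idea that this is helped by \emph{stickiness}, meaning a positive probability of lingering near the current position, comes from that theory; see \citet{Gua06} and \citet{GRS08}.

Informally, the dimension enters as follows. For a short time, $Z$ can follow the inward normal along $X$. The normal has a drift, however, so the cone of usable directions narrows. This loss is repaired if $X$ can linger. We show that a martingale for which the repair fails must live on a Lipschitz graph of dimension $d-2$, and that graphs of dimension at most two leave too little room for this. Three dimensions are enough. We construct a set in $\R^3$ that carries a martingale, but on which every martingale is forced outward. In two further dimensions we then let the normal rotate as the martingale moves out.

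The paper is organized as follows. Section~\ref{S_extremal} collects the facts we need from \citet{LR24}, shows that $w$ is continuous in $O$, and proves Theorem~\ref{T_extremal}. Section~\ref{S_inward} sets up an induction over time for Theorem~\ref{T_unique}, and Section~\ref{S_comparison} completes it. Section~\ref{S_counter} contains the counterexample and is independent of the two sections before it.

We close with some conventions. Martingales may be defined on any filtered probability space satisfying the usual conditions, which we enlarge when independent randomness is needed. An \emph{optimal martingale} from $x$ is one whose law attains $v(x)$. Segments are nondegenerate, and $(y,y']$ denotes the segment $[y,y']$ without the point $y$. A locally convex function on an open set is convex on each convex subset of it. Statement numbers in \citet{LR24} refer to the arXiv version dated January 2022.

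\section{The smallest and the largest solution}\label{S_extremal}

In this section $K$ is an arbitrary compact set. A bounded upper semicontinuous function $u\colon K\to\R$ is a \emph{subsolution} if $F(\nabla\varphi(x),\nabla^2\varphi(x))\le1$ whenever $\varphi\in C^2(\R^d)$, the function $u-\varphi$ attains its maximum over $K$ at $x$, and either $x\in O$ or $u(x)>0$. A bounded lower semicontinuous function $u$ is a \emph{supersolution} if $F^*(\nabla\varphi(x),\nabla^2\varphi(x))\ge1$ whenever $u-\varphi$ attains its minimum over $K$ at $x$, and either $x\in O$ or $u(x)<0$. A \emph{solution} is a subsolution $u$ such that $u_*$ is a supersolution. Since $F$ is lower semicontinuous, these are the notions used by \citet{LR24}. Local extrema may be used in place of global ones. Testing with a constant shows that supersolutions are nonnegative.

The following statements are taken from \citet[Theorem~1.1, Example~1.8, Lemma~1.9, Proposition~2.2, Theorem~4.4]{LR24}.

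\begin{proposition}\label{P_LR}
Let $L$ and $L'$ be compact.
\begin{enumerate}
\item\label{LR1} $\Pcal_x$ is weakly compact, and $v_L$ is bounded and upper semicontinuous. Optimal laws exist and can be chosen measurably in $x$. Under any optimal law from $x\in L$, almost surely $X(t)\in L$ and $v_L(X(t))\ge v_L(x)-t$ for all $t\le v_L(x)$.
\item\label{LR2} $v_L$ is a solution on $L$.
\item\label{LR3} If $L\subset\interior(L')$, $u$ is a subsolution on $L$, and $\tilde u$ is a supersolution on $L'$, then $u\le\tilde u$ on $L$.
\item\label{LR4} For each $p\in\R^2$ there is a planar continuous martingale $P$ with $P(0)=p$ and $|P(t)|^2\equiv|p|^2+t$. In particular, $v_L>0$ in $\interior(L)$.
\end{enumerate}
\end{proposition}

We record two consequences. First, let $Y$ be a continuous martingale with $Y(0)=y$ that stays in $L$ up to a finite stopping time $\theta$. Then
\begin{equation}\label{eq_DPP}
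v_L(y)\ge\essinf\{\tr\langle Y\rangle(\theta)+v_L(Y(\theta))\}.
\end{equation}
To see this, continue $Y$ after $\theta$ with an optimal law from $Y(\theta)$, and use the trace of the quadratic variation as the new time. The resulting process has its law in $\Pcal_y$. Second,
\begin{equation}\label{eq_stab}
L_n\downarrow L\quad\Longrightarrow\quad v_{L_n}\downarrow v_L.
\end{equation}
This follows by taking a weak limit of optimal laws, since the paths that stay in $L_n$ during a given time interval form a closed set.

Now fix $L_n=\{x\colon\dist(x,O^c)\ge1/n\}$ and $w_n=(v_{L_n})_*$. Small translates of $L_n$ lie in $L_{n+1}$, so $w_n\le v_{L_n}\le w_{n+1}$. Hence $w_n\uparrow w$, and $w$ is lower semicontinuous.

\begin{lemma}\label{L_w}
\begin{enumerate}
\item\label{w1} $v$ is quasi-concave on each convex subset of $K$, and $w$ on each convex subset of $O$.
\item\label{w2} $w$ is continuous in $O$.
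\item\label{w3} If $Y$ stays in a compact subset of $O$ up to $\theta$, then \eqref{eq_DPP} holds with $w$ in place of $v_L$.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{w1}: As in \citet[Proposition~5.1]{LR24}, apply \eqref{eq_DPP} to a Brownian motion on a segment, stopped at the endpoints.

\ref{w2}: Let $z\in O$ and $0<s<s'<\limsup_{y\to z}w(y)$. It suffices to show that $w(z)\ge s$. Let $Q\subset O$ be a closed ball with center $z$ and radius $2r$. The set $A=Q\cap\{w>s\}$ is convex. Choose $y_n\to z$ with $w(y_n)>s'$. For large $n$, take a compact $L\subset O$ with $v_L(y_n)>s'$ and a corresponding optimal law. Stop $X$ at time $s'-s$, or earlier if $|X-y_n|$ reaches $r$. The stopped position lies in $A$, has mean $y_n$, and has variance at least $\frac12\min\{r^2,s'-s\}$. In the limit, $z$ is the mean of a non-Dirac law on $\overline A$. Thus $z$ is not an extreme point of $\overline A$, and $z\pm e\in\overline A$ for some $e$ with $0<|e|\le r$.

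Choose $z_n\to z$ and $e_n\to e$ with $z_n\pm e_n\in A$. With $W$ a scalar Brownian motion, consider the martingale
\[
Y(t)=z_n+W(t)e_n+e^{\pi^2t/8}\cos(\pi W(t)/2)\,(z-z_n),
\]
which starts at $z$. Stop it at time $4s/|e|^2$, or earlier if $|W|$ reaches $1$. For large $n$ it stays in $Q$ and satisfies $\tr\langle Y\rangle(t)\ge|e|^2t/4$. At the stopping time, either $Y=z_n\pm e_n$ or $\tr\langle Y\rangle\ge s$. Applying \eqref{eq_DPP} with a sufficiently large $L\subset O$ gives $w(z)\ge s$.

\ref{w3}: By \ref{w2} and Dini's theorem, $w_n\to w$ locally uniformly in $O$. So does $v_{L_n}$, and we may pass to the limit in \eqref{eq_DPP}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T_extremal}]
We first check that $w^*$ is a solution. Its lower envelope is nonnegative and equals $w$ in $O$. There it is a locally uniform limit of the supersolutions $w_n$, and hence a supersolution. Next, let $w^*-\varphi$ have a maximum over $K$ at $x$, which we may assume is strict. Suppose $w^*(x)>0$, as is always the case for $x\in O$. Maximizers $x_n$ of $v_{L_n}-\varphi$ over $K$ satisfy $x_n\to x$ and $v_{L_n}(x_n)\to w^*(x)$. For large $n$ the subsolution inequality therefore holds at $x_n$. It passes to the limit because $F$ is lower semicontinuous.

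Let $u$ be a subsolution and $\tilde u$ a supersolution. Proposition~\ref{P_LR}\ref{LR2}--\ref{LR3} gives $v_L\le\tilde u$ for compact $L\subset O$, and $u\le v_{L'}$ whenever $K\subset\interior(L')$. With \eqref{eq_stab} we get
\begin{equation}\label{eq_sandwich}
u\le v\qquad\text{and}\qquad w\le\tilde u.
\end{equation}
In particular every solution lies between $w^*$ and $v$.

The last assertion follows from a countability argument, as for generic non-fattening of level sets. For each closed ball $Q$ with rational center and radius, $r\mapsto\max_Qv_{K_r}$ is nondecreasing. Outside a countable set of $r$, all these functions are continuous at $r$. For such $r$ and $K=K_r$ we have $\max_Qv\le\sup_Qw$ for all $Q$, and thus $v\le w^*$.
\end{proof}

\section{Inward directions}\label{S_inward}

Throughout this section and the next, $K$ is a Lipschitz domain. The following properties are immediate from the definition. Each $C(x)$ is a nonempty open convex cone, and it contains $0$ only if $x\in O$. The pairs $(x,\xi)$ with $\xi\in C(x)$ form a relatively open subset of $K\times\R^d$. On a compact set of such pairs, $x+t\xi\in O$ for all $t$ in a common interval $(0,\eps)$.

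For $\xi\in C(x)$, define
\[
T(x,\xi)=\liminf_{t\downarrow0}w(x+t\xi).
\]
For $a\ge0$ we consider two statements:
\begin{itemize}
\item[$(\mathrm A_a)$] for every $x\in K$, we have $T(x,\xi)\ge v(x)\wedge a$ for \emph{some} $\xi\in C(x)$;
\item[$(\mathrm B_a)$] for every $x\in K$, we have $T(x,\xi)\ge v(x)\wedge a$ for \emph{all} $\xi\in C(x)$.
\end{itemize}

\begin{proposition}\label{P_advance}
There is $h>0$, depending only on $K$, such that $(\mathrm B_a)$ implies $(\mathrm A_{a+h})$ for all $a\ge0$.
\end{proposition}

\begin{proposition}\label{P_repair}
Under any of the conditions of Theorem~\ref{T_unique}, $(\mathrm A_a)$ implies $(\mathrm B_a)$ for all $a\ge0$.
\end{proposition}

These propositions give Theorem~\ref{T_unique}. Indeed, $(\mathrm B_0)$ is trivial, so by induction $T(x,\xi)\ge v(x)$ for all $x\in K$ and $\xi\in C(x)$. Since $w\le v$ and $v$ is upper semicontinuous, it follows that $w^*=v$ and that $v(x+t\xi)\to v(x)$ as $t\downarrow0$. Comparison and uniqueness now follow from \eqref{eq_sandwich} and Theorem~\ref{T_extremal}, and continuity in $O$ from Lemma~\ref{L_w}\ref{w2}.

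Proposition~\ref{P_repair} is the subject of Section~\ref{S_comparison}. Both proofs use that pointwise bounds on $T$ are automatically locally uniform.

\begin{lemma}\label{L_uniform}
Assume $(\mathrm A_a)$.
\begin{enumerate}
\item\label{un1} If $y\in K$ and $(y,y']\subset O$, then $w\ge w(y')\wedge v(y)\wedge a$ on $(y,y']$.
\item\label{un2} If $\xi\in C(x)$ and $b<T(x,\xi)$, there is $\eps>0$ such that $w(y+t\zeta)\ge b\wedge v(y)\wedge a$ whenever $y\in K$, $|y-x|\le\eps$, $|\zeta-\xi|\le\eps$, and $0<t\le\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{un1}: Choose $c\in C(y)$ with $T(y,c)\ge v(y)\wedge a$. For small $\delta>0$ the segment $[y,y']+\delta c$ lies in $O$. On it, $w\ge w(y+\delta c)\wedge w(y'+\delta c)$. Let $\delta\downarrow0$ and use that $w$ is continuous in $O$.

\ref{un2}: Fix a small $t_0>0$ with $w(x+t_0\xi)>b$. For $(y,\zeta)$ near $(x,\xi)$ with $y\in K$, we have $(y,y+t_0\zeta]\subset O$ and $w(y+t_0\zeta)>b$. Now apply \ref{un1}.
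\end{proof}

\begin{proof}[Proof of Proposition~\ref{P_advance}]
A partition of unity yields a smooth, compactly supported vector field $\nu$ with $\nu(y)\in C(y)$ for all $y\in K$. By compactness, there is $\rho>0$ such that $\zeta\in C(y)$ whenever $|\zeta-\nu(y)|\le\rho$. Assume $(\mathrm B_a)$ and fix $\delta>0$. Apply Lemma~\ref{L_uniform}\ref{un2} at each such pair $(y,\zeta)$, with $b=v(y)\wedge a-\delta/2$. Upper semicontinuity of $v$ and a finite subcover then show that, for all sufficiently small $\eps>0$,
\begin{equation}\label{eq_unif}
w(y+\eps\zeta)\ge v(y)\wedge a-\delta\qquad\text{whenever $y\in K$ and $|\zeta-\nu(y)|\le\rho$.}
\end{equation}

Let $X$ be an optimal martingale from $x\in K$, and set $Z=\nu(x)+\int_0^\cdot D\nu(X)\,dX$. By It\^o's formula, $|Z(t)-\nu(X(t))|\le\kappa t$, where $\kappa>0$ depends only on $\nu$. Put $h=\rho/\kappa$ and $\theta=h\wedge v(x)$. For small $\eps$, the martingale $Y=X+\eps Z$ stays in a compact subset of $O$ up to time $\theta$, and $\tr\langle Y\rangle(\theta)\ge\theta-\delta$. Lemma~\ref{L_w}\ref{w3} and \eqref{eq_unif} give
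\[
w(x+\eps\nu(x))\ge\theta+(v(x)-\theta)\wedge a-2\delta=v(x)\wedge(a+h)-2\delta.
\]
As $\delta$ was arbitrary, $T(x,\nu(x))\ge v(x)\wedge(a+h)$.
\end{proof}

\section{Comparison and uniqueness}\label{S_comparison}

We now prove Proposition~\ref{P_repair}, and assume $(\mathrm A_a)$ throughout. For a process $X$ starting at $y$, write
\[
\theta_{\delta,r}=\delta\wedge\inf\{t\ge0\colon|X(t)-y|=r\},\qquad\delta,r>0.
\]

\subsection{Two martingale lemmas}

The first lemma says that a direction can only be deficient at $y$ if the martingales from $y$ sweep out a large set. Otherwise they can linger in a small triangle.

\begin{lemma}\label{L_sticky}
Let $y\in K$, $\xi\in C(y)$, and $T(y,\xi)<s\le v(y)\wedge a$. Let $X$ be a continuous martingale from $y$ with $\tr\langle X\rangle(t)\equiv t$ that stays in a compact set $S\subset\{v\ge s\}$ up to $\theta_{\delta,r}$. If a linear map $\Pi\colon\R^d\to\R^2$ is injective on $S$, then $\Pi(S)$ has nonempty interior.
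\end{lemma}

\begin{proof}
Suppose not, and put $b=T(y,\xi)$. We may decrease $\delta$ and $r$, and first arrange that $b+\delta\le s$. Choose $c\in C(y)$ with $T(y,c)\ge s$. By Lemma~\ref{L_uniform}\ref{un2} we may take $r$ so small that, for $y'\in S$ with $|y'-y|\le r$ and all sufficiently small $t\ge0$ and $t'>0$,
\begin{equation}\label{eq_st}
w(y'+t'c)\ge s-\delta/8,\qquad y'+t\xi+t'c\in O,\qquad w(y'+t\xi+t'c)\ge b-\delta/8.
\end{equation}
The last bound uses quasi-concavity between $y'+2t\xi$ and $y'+2t'c$.

Choose a closed triangle $\Delta$ with $\Pi y$ in its interior and all vertices outside $\Pi(S)$. Since $\Pi$ is injective on $S$, we can take it so small that $|y'-y|<r$ for all $y'\in S\cap\Pi^{-1}(\Delta)$. Let $\tau$ be the time at which $\Pi X$ hits $\partial\Delta$, and put $\theta=\tau\wedge\delta$. Then $\theta\le\theta_{\delta,r}$.

Let $\ell_1,\ell_2,\ell_3$ be the barycentric coordinates of $\Pi(\cdot)$ in $\Delta$, and set $g=(\ell_1\ell_2\ell_3)^2$. For a unit vector $\sigma$, put $\alpha_i=\sigma^\top\nabla\ell_i/\ell_i$. The compact set $\Pi(S)$ avoids the vertices. Hence there is $\kappa$ such that, at any point of $S$ over the interior of $\Delta$, two of the $|\alpha_i|$ are at most $\kappa$, say $|\alpha_2|$ and $|\alpha_3|$. With $\beta=\alpha_2+\alpha_3$ we find
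\[
\frac{\sigma^\top\nabla^2g\,\sigma}{g}=4(\alpha_1+\beta)^2-2\sum_i\alpha_i^2=2(\alpha_1+2\beta)^2-4\beta^2-2\alpha_2^2-2\alpha_3^2\ge-20\kappa^2.
\]
For $t<\theta$ define
\[
M(t)=\frac{g(X(t))}{g(y)}\exp\left(-\int_0^t\frac{\tr(\nabla^2g(X)\,d\langle X\rangle)}{2g(X)}\right).
\]
The exponential factor is bounded. So $M$ extends to a bounded nonnegative continuous martingale on $[0,\theta]$ with $M(0)=1$, and $M(\theta)=0$ if $\tau\le\delta$. By It\^o's formula, $dM=H^\top dX$ with $H$ bounded.

For small $\eps,\eps'>0$, the martingale $Y=X+\eps M\xi+\eps'c$ therefore stays in a compact subset of $O$ and satisfies $\tr\langle Y\rangle(t)\ge t/2$ up to $\theta$. If $\tau\le\delta$, then \eqref{eq_st} gives $w(Y(\theta))\ge s-\delta/8\ge b+7\delta/8$. Otherwise $\tr\langle Y\rangle(\theta)+w(Y(\theta))\ge\delta/2+b-\delta/8$. By Lemma~\ref{L_w}\ref{w3},
\[
w(y+\eps\xi+\eps'c)\ge b+3\delta/8.
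\]
Letting $\eps'\downarrow0$ and then $\eps\downarrow0$ gives $b\ge b+3\delta/8$, which is absurd.
\end{proof}

The second lemma is a strong maximum principle for boundary slopes. Let $U$ be open and $A\subset K\cap U$. Call $\Phi\colon O\cap U\to[0,\infty)$ a \emph{gauge for $A$} if it is locally convex and, for some constant $\kappa$,
\[
\Phi(y')\le\kappa|y'-y|\qquad\text{for all $y\in A$ and $y'\in O\cap U$.}
\]
Suppose that $\xi\in C(y)$ for all $y\in A$. By convexity, $\Phi(y+t\xi)/t$ is nondecreasing in $t$ as long as $(y,y+t\xi]\subset O\cap U$. We denote its limit as $t\downarrow0$ by $\Phi'(y;\xi)$. Being locally an infimum of continuous functions, this limit is upper semicontinuous in $y\in A$.

\begin{lemma}\label{L_slope}
In this setting, let $X$ be a continuous martingale from $x$ that stays in a compact subset of $A$ up to a bounded stopping time $\theta$. Then, almost surely, $\Phi'(X(t);\xi)\ge\Phi'(x;\xi)$ for all $t\le\theta$.
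\end{lemma}

\begin{proof}
By upper semicontinuity it suffices to treat the stopping times $t\wedge\theta$ with $t$ rational, and thus just $\theta$. Let $E\in\Fcal_\theta$ have positive probability, and fix $\eta\in(0,1)$ and a small $\eps>0$. There is $\rho>0$ such that, for every $y$ in the compact set containing $X$, the convex set
\[
Q_y=\{y'+\eps m\xi\colon|y'-y|\le\rho,\ \eta\le m\le2\}
\]
lies in $O\cap U$. Let $\tau_0=0$ and $\tau_{n+1}=\theta\wedge\inf\{t>\tau_n\colon|X(t)-X(\tau_n)|=\rho\}$. Then $\tau_n=\theta$ for all large $n$, almost surely. The sequence
\[
Y_n=X(\tau_n)+\eps\big(\eta+\P(E\mid\Fcal_{\tau_n})\big)\xi
\]
is a martingale, and both $Y_n$ and $Y_{n+1}$ lie in $Q_{X(\tau_n)}$. By Jensen's inequality, $\Phi(Y_n)$ is a bounded submartingale. Hence
\[
\Phi\big(x+\eps(\eta+\P(E))\xi\big)\le\E\big[\Phi\big(X(\theta)+\eps(\eta+\mathbf 1_E)\xi\big)\big].
\]
Divide by $\eps$, let $\eps\downarrow0$ using dominated convergence, and then let $\eta\downarrow0$. We obtain $\Phi'(x;\xi)\le\E[\Phi'(X(\theta);\xi)\mid E]$. Thus the event $\{\Phi'(X(\theta);\xi)<\Phi'(x;\xi)\}$ cannot have positive probability.
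\end{proof}

\subsection{The exceptional set}\label{S_exceptional}

Suppose that $(\mathrm B_a)$ fails. Then there are $x_0\in K$, $\xi_0\in C(x_0)$, and levels $s,s'$ with
\[
T(x_0,\xi_0)<s<s'<v(x_0)\wedge a.
\]
At an interior point $y$ we have $T(y,\cdot)\equiv w(y)$, so $(\mathrm A_a)$ shows that such a failure can only occur on $\partial K$. Choose $c\in C(x_0)$ with $T(x_0,c)>s'$, and $\eta>0$ such that $\xi=\xi_0-\eta c\in C(x_0)$. By Lemma~\ref{L_uniform}\ref{un2} there is $\eps>0$ such that, for all $y\in K$ with $|y-x_0|\le\eps$ and all $t\in(0,\eps]$,
\begin{align}
y+t\zeta&\in O&&\text{if $\dist(\zeta,[c,\xi])\le\eps$,}\label{eq_cone1}\\
w(y+t\zeta)&\ge s'&&\text{if $|\zeta-c|\le\eps$ and $v(y)\ge s'$.}\label{eq_cone2}
\end{align}
Let $U$ be an open ball around $x_0$ whose radius is sufficiently small in terms of $\eps$, $c$, and $\xi$. Put $A=U\cap\{v\ge s'\}$ and
\[
\Phi(y)=\min\{t\in[0,\eps]\colon w(y+tc)\ge s\},\qquad y\in O\cap U.
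\]

We check that $\Phi$ is a gauge for $A$. For $y\in O\cap U$ and $y_0\in A$, \eqref{eq_cone2} gives $w(y+tc)\ge s'$ whenever $|y-y_0|/\eps\le t\le\eps$. So $\Phi$ is well defined, and $\Phi(y)\le|y-y_0|/\eps$. If $Q\subset O\cap U$ is convex, then $Q+[0,\eps]c$ is a convex subset of $O$, on which $w$ is quasi-concave. It follows that $\Phi$ is convex on $Q$, and that $w(y+tc)\ge s$ for all $t\in[\Phi(y),\eps]$. In particular,
\begin{equation}\label{eq_shift}
\Phi(y+tc)=(\Phi(y)-t)^+\qquad\text{if $t\ge0$ and $y,\,y+tc\in O\cap U$.}
\end{equation}

Define the \emph{exceptional set}
\[
B=\{y\in A\colon\Phi'(y;\xi)\ge\eta\},
\]
which is relatively closed in $U$. It contains $x_0$. Otherwise $\Phi(x_0+t\xi)<\eta t$ for small $t$, which gives $w(x_0+t\xi_0)\ge s$ and contradicts the choice of $s$. Every $y\in B$ satisfies $w(y+t\xi)<s$ for small $t$, so that
\begin{equation}\label{eq_bad}
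T(y,\xi)\le s<s'\le v(y)\wedge a,\qquad y\in B.
\end{equation}
Consequently $B\subset\partial K$. Moreover, $c$ and $\xi$ are linearly independent. They are not positive multiples of each other by \eqref{eq_bad}, and $0\notin[c,\xi]$ because $x_0\notin O$. Let $\Pi$ be the orthogonal projection onto $\{c,\xi\}^\perp\cong\R^{d-2}$.

\begin{lemma}\label{L_B}
\begin{enumerate}
\item\label{B1} There is a constant $\kappa>0$ with $|\Pi y-\Pi y'|\ge\kappa|y-y'|$ for all $y,y'\in B$.
\item\label{B2} No point of $B$ is the midpoint of a segment contained in $\{v\ge s'\}$.
\item\label{B3} Let $X$ be an optimal martingale from a point $y\in B$ with $v(y)>s'$. For small $\delta$ and $r$, it stays in a compact subset of $B\cap\{v>s'\}$ up to $\theta_{\delta,r}$.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{B1}: For distinct $y,y'\in B$, write $y'-y=\alpha\xi+\beta c+e$ with $e=\Pi(y'-y)$. Exchanging the points if necessary, assume $\alpha\ge0$. Fix $\kappa_1>0$ and then $\kappa_2>0$ so small that
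\[
\kappa_1|c|+\kappa_2(1+\kappa_1)\le\eps,\qquad\kappa_2(1+1/\kappa_1)\le\eps.
\]
It suffices to rule out $|e|\le\kappa_2(\alpha+|\beta|)$, so assume this inequality. If $\beta\ge-\kappa_1\alpha$, then $(y'-y)/(\alpha+\beta^+)$ is within $\eps$ of $[c,\xi]$. By \eqref{eq_cone1}, $y'\in O$, which is false. If $\beta<-\kappa_1\alpha$, then $y+\alpha\xi=y'+|\beta|\zeta$ with $|\zeta-c|\le\eps$. By \eqref{eq_cone2}, $w(y+\alpha\xi)\ge s'$. For $\alpha=0$ this contradicts $y\in\partial K$. For $\alpha>0$, Lemma~\ref{L_uniform}\ref{un1} gives $T(y,\xi)\ge s'$, contrary to \eqref{eq_bad}.

\ref{B2}: A Brownian motion along such a segment would contradict Lemma~\ref{L_sticky} at level $s'$, in view of \eqref{eq_bad}.

\ref{B3}: Take $\delta<v(y)-s'$ and $r<\dist(y,U^c)$. Up to $\theta_{\delta,r}$, the martingale stays in the compact set $\{v\ge v(y)-\delta\}\cap\{|\cdot-y|\le r\}\subset A$. By Lemma~\ref{L_slope} it also stays in $B$.
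\end{proof}

\begin{proof}[Proof of Proposition~\ref{P_repair} under condition \ref{U1} or \ref{U3}]
Take $X$ and $\theta=\theta_{\delta,r}$ as in Lemma~\ref{L_B}\ref{B3} with $y=x_0$. Let $S\subset B$ be the smallest closed set that almost surely contains $X([0,\theta])$.

If $d\le3$, regard $\R^{d-2}$ as a subspace of $\R^2$. Then $\Pi$ is injective on $S$ and $\Pi(S)$ has empty interior. This contradicts Lemma~\ref{L_sticky}.

Assume condition~\ref{U3}. By Baire's theorem, there are an open ball $V$ and a set $H$ of the covering with $\emptyset\ne S\cap V\subset H$. For some $t$, the event $\{t<\theta,\ X(t)\in V\}$ has positive probability. On this event, let $\theta'$ be the first exit from $V$ after $t$, capped at $\theta$. The conditional law of $X(\theta')$ given $\Fcal_t$ is not a Dirac mass, has mean $y=X(t)\in B$, and is carried by $H\cap\{v\ge s'\}$. If $H$ is the boundary of a convex set, this law is also carried by a supporting hyperplane at $y$, whose intersection with $H$ is convex. In either case it is carried by $Q\cap\{v\ge s'\}$ for a compact convex set $Q\subset K$. This intersection is compact and convex by Lemma~\ref{L_w}\ref{w1}, and $y$ is not an extreme point of it. This contradicts Lemma~\ref{L_B}\ref{B2}.
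\end{proof}

\subsection{Dimension four}

For $d=4$ the exceptional set may contain a two-dimensional surface. We will show that such a surface must contain a segment, using the following criterion for convexity.

\begin{lemma}\label{L_convex}
Let $f$ and $h$ be continuous functions on an open interval. Let $\phi$ and $\psi$ be continuous on $\{(p,q)\colon f(p)\le q<f(p)+1\}$ and locally convex in the interior of this set. Suppose that $\phi(p,q)\le h(p)\le\psi(p,q)$, with equalities when $q=f(p)$. Then $h$ is convex.
\end{lemma}

\begin{proof}
If not, there are a compact interval $I$ on which $f$ has oscillation less than one, and a strictly convex function $\beta$, such that $h+\beta$ somewhere in $I$ exceeds its values at both endpoints. Let $\hat f$ be the least concave majorant of $f$ on $I$, and put $k(p)=\psi(p,\hat f(p))+\beta(p)$. Then $k\ge h+\beta$, with equality where $\hat f=f$, and in particular at the endpoints. So $k$ attains its maximum at an interior point $p_0$. On each component of $\{\hat f>f\}$ the function $\hat f$ is affine and $k$ is strictly convex. Thus $\hat f(p_0)=f(p_0)$, and $h+\beta$ is also maximal at $p_0$.

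Choose an affine function $\ell\ge\hat f$ with $\ell(p_0)=f(p_0)$. Near $p_0$, the function $\phi(p,\ell(p))$ is convex, being the limit of $\phi(p,\ell(p)+\eps)$ as $\eps\downarrow0$. The strictly convex function $\phi(p,\ell(p))+\beta(p)$ lies below $h+\beta$ and agrees with it at $p_0$. It therefore has a local maximum at $p_0$, which is impossible.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P_repair} under condition \ref{U2}]
We keep the notation of Section~\ref{S_exceptional} and argue in four steps.

1. \emph{Two convex functions.} Use linear coordinates $(p,q,z)\in\R^2\times\R\times\R$ in which $p$ is the image under $\Pi$, $\xi=(0,1,0)$, and $c=(0,0,1)$. By Lemmas~\ref{L_sticky} and~\ref{L_B}, there are an open disc $V$ and Lipschitz functions $f,g$ on $V$ such that
\[
\Sigma=B\cap\Pi^{-1}(V)=\{(p,f(p),g(p))\colon p\in V\}
\]
lies in a compact subset of $U\cap\{v>s'\}$. By Lemma~\ref{L_B}, $\Sigma$ contains no segment, and an optimal martingale from a point of $\Sigma$ stays in $\Sigma$ up to $\theta_{\delta,r}$ when $\delta$ and $r$ are small.

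For a small $r_0>0$, let $D=\{(p,q)\colon p\in V,\ f(p)<q<f(p)+r_0\}$. We call the graph of $f$ the \emph{floor} of $D$. Define $\phi(p,q)=g(p)+\Phi(p,q,g(p))$ on $D$. Since $\Phi$ is a gauge and $\Sigma\subset B$, we have, with $\Lambda=|\xi|/\eps$,
\begin{equation}\label{eq_wedge}
g+\eta(q-f)\le\phi\le g+\Lambda(q-f).
\end{equation}
For small $r_0$, the graph of any function on $D$ between these bounds lies in $O\cap U$. By \eqref{eq_shift}, $\Phi(p,q,z)=(\phi(p,q)-z)^+$ at all points of $O\cap U$ over $D$. Hence $\phi$ is locally convex.

Defining $\Phi$ with $s'$ in place of $s$ gives, in the same way, a locally convex function $\phi_1\ge\phi$ that satisfies \eqref{eq_wedge}. By continuity, $w=s$ on the graph of $\phi$, while $w\ge s'$ on the graph of $\phi_1$. So $\phi_1>\phi$. Let $\psi$ be the largest locally convex function on $D$ below the obstacle $g+\Lambda(q-f)$. Then $\psi\ge\phi_1>\phi$ in $D$, and both $\phi$ and $\psi$ extend continuously to the floor with value $g$.

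2. \emph{A ruling.} Call a segment \emph{flat} if $\psi$ is affine on it. We claim that there is a flat segment with one endpoint on the floor and all other points in $D$. Suppose there is none.

Then $\psi$ is strictly below the obstacle in $D$, since by convexity a contact point would give such a segment in the $q$-direction. It follows that every $y\in D$ is the midpoint of a flat segment. To see this, take a closed ball $Q\subset D$ around $y$ on which the minimum of the obstacle exceeds the maximum of $\psi$. If $y$ is the midpoint of no flat segment, then by Carath\'eodory's theorem $(y,\psi(y))$ is outside the convex hull of the epigraph of $\psi|_{\partial Q}$. So there is an affine function $\ell$ with $\ell<\psi$ on $\partial Q$ and $\ell(y)>\psi(y)$. Replacing $\psi$ by $\psi\vee\ell$ in $Q$ contradicts maximality.

Fix a point $y_0$ of the floor, and $R>0$ such that all points of $\partial D$ within distance $3R$ of $y_0$ belong to the floor. We show that each $y\in D$ with $|y-y_0|<R$ is an endpoint of a flat segment in $D$ of length $R$. Suppose not. Let $\ell$ be an affine function that supports $\psi$ locally at $y$. Let $Z$ consist of $y$ and all $y'$ such that $[y,y']\subset D$ and $\psi=\ell$ on $[y,y']$. Then $Z$ lies within distance $R$ of $y$. It is closed, because a limiting segment cannot reach the floor. Take $y'\in Z$ farthest from $y$, and a flat segment $[y'-e,y'+e]$ so short that its convex hull with $y$ lies in $D$. On this hull $\psi\ge\ell$, with equality at $y$ and $y'$. Equality then holds at $y'\pm e$, and hence on the whole hull. Thus $y'\pm e\in Z$, and one of these points is farther from $y$ than $y'$ is, a contradiction.

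Letting $y\to y_0$, we obtain a flat segment of length $R$ that starts at $y_0$ and lies in the union of $D$ and the floor. It cannot meet $D$, for then a piece of it would be of the excluded kind. So it lies in the floor, and its lift to the graph of $\psi$ is a segment in $\Sigma$. This contradiction proves the claim.

3. \emph{A direction between the two graphs.} Lift the segment from Step~2 to a segment $[x,x']$ in the graph of $\psi$. Then $x\in\Sigma$ and $(x,x']\subset O$. Let $U'\subset U$ be a ball around $x$ on which $p\in V$ and $q<f(p)+r_0$, and shorten the segment so that $x'\in U'$. On $O\cap U'$, define
\[
\Psi(p,q,z)=\begin{cases}(\psi(p,q)-z)^+,&q>f(p),\\0,&q\le f(p).\end{cases}
\]
A point of $O\cap U'$ with $q=f(p)$ has $z>g(p)$, by \eqref{eq_cone1} and because $\Sigma\subset\partial K$. So $\Psi$ vanishes near such a point. Therefore $\Psi$ is locally convex, and the obstacle bound shows that it is a gauge for $\Sigma\cap U'$.

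Since $K$ is regular, $x'-x$ lies in the closure of $C(x)$. This is the only use of regularity. Hence $\zeta=x'-x+\kappa\xi\in C(x)$ for every $\kappa>0$. Take $\kappa$ so small that $(x,x+\zeta]\subset O\cap U'$ and $\Phi$ vanishes near $x+\zeta$. The latter is possible because $x'$ lies strictly above the graph of $\phi$. For all $y\in\Sigma$ near $x$ we then have $\zeta\in C(y)$, $(y,y+\zeta]\subset O\cap U'$, and, by convexity, $\Phi=0$ on $(y,y+\zeta]$.

On the other hand, $\psi$ is convex in $q$ and satisfies the lower bound in \eqref{eq_wedge}, so its slope in $q$ is at least $\eta$. Since $[x,x']$ lies in the graph of $\psi$, this gives $\Psi(x+t\zeta)\ge\eta\kappa t$. Thus $\mu=\Psi'(x;\zeta)>0$. Apply Lemma~\ref{L_slope} with the gauge $\Psi$, and then Lemma~\ref{L_sticky}, to an optimal martingale from $x$ stopped close to $x$. We obtain an open disc $V'\subset V$ such that $\Sigma'=\Sigma\cap\Pi^{-1}(V')$ satisfies
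\begin{equation}\label{eq_between}
\Phi(y+t\zeta)=0\quad\text{and}\quad\Psi(y+t\zeta)\ge\mu t,\qquad y\in\Sigma',\ 0<t\le1.
\end{equation}

4. \emph{Conclusion.} By \eqref{eq_between}, the points $y+t\zeta$ lie over $D$, and so not over the floor. Hence $\zeta$ and $c$ are linearly independent and, after shrinking $V'$, the projection along their span is injective on $\Sigma'$. Pass to new linear coordinates $(p,q,z)$ with $\zeta=(0,1,0)$ and $c=(0,0,1)$. By invariance of domain, $\Sigma'$ is the graph $\{(p,\tilde f(p),\tilde g(p))\}$ of continuous functions on an open set, which we shrink to a disc. The graphs of $\phi$ and $\psi$ become graphs of locally convex functions $\tilde\phi$ and $\tilde\psi$. Now \eqref{eq_between} reads
\[
\tilde\phi(p,q)\le\tilde g(p),\qquad\tilde\psi(p,q)\ge\tilde g(p)+\mu(q-\tilde f(p)),\qquad\tilde f(p)\le q<\tilde f(p)+1,
\]
with equalities at $q=\tilde f(p)$. For $\lambda\in\{0,\mu\}$, apply Lemma~\ref{L_convex} along each line in the disc to $\tilde\phi-\lambda q$ and $\tilde\psi-\lambda q$. It shows that $\tilde g$ and $\tilde g-\mu\tilde f$ are convex.

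Let $X$ be an optimal martingale from a point $y\in\Sigma'$, stopped at a time $\theta_{\delta,r}$ up to which it stays in $\Sigma'$. Let $P$ be its $p$-component. Subtract from $\tilde g$ and $\tilde g-\mu\tilde f$ supporting affine functions at $P(0)$, and call the results $h_0$ and $h_1$. Each $h_j(P)$ is an affine function of $X$. So it is a nonnegative martingale starting at zero, and it vanishes. Thus $P$ stays in the convex set $\{h_0=h_1=0\}$, on which $\tilde f$ and $\tilde g$ are affine. This set has more than one point because $X$ is not constant. Therefore $\Sigma$ contains a segment, which is the desired contradiction.
\end{proof}

\section{Smooth domains without uniqueness}\label{S_counter}

This section proves Theorem~\ref{T_counter}. Let $m=d-2\ge3$ and identify $\R^d$ with $\R^m\times\C$. For $x\in\R^m$, write $s=|x|^2$ and $\hat x=x/|x|$. We work in the shell $G=\{x\colon1<|x|^2<4\}$. Dots denote derivatives along a straight line, with velocity $\dot x$ or $(\dot x,\dot z)$. For example, $\ddot s=2|\dot x|^2$.

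\subsection{Screens}

We first place small obstacles in $G$. They will allow an outward moving martingale to pass, and their complement will carry a strongly convex barrier.

For small $r>0$, let $E$ be a maximal $r$-separated subset of the unit sphere, so that every unit vector is within distance $r$ of $E$. By a volume bound and greedy coloring, $E=E_1\cup\dots\cup E_J$, where $J$ depends only on $m$ and each $E_l$ is $25r$-separated. For a positive integer $n$, put
\[
s_i=i/n,\qquad s_{i,l}=s_i+(33l-4)r^2,\qquad\Delta=33Jr^2.
\]
The \emph{screen} $\Ccal(n,r)$ is the union of the spherical caps
\[
\{x\colon|x|^2=s_{i,l},\ |\hat x-e|\le2r\},\qquad n\le i<4n,\quad1\le l\le J,\quad e\in E_l.
\]
In the next two lemmas, $nr$ is assumed to be smaller than a constant depending only on $m$. In particular $\Delta<1/n$. Put $\gamma=1/(500J)$.

We say that a function is \emph{piecewise} of a given type if, near each point, it is the maximum of finitely many smooth functions, and those attaining the maximum at the point are of that type there.

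\begin{lemma}\label{L_barrier}
There is a continuous function $u$ on $G\setminus\Ccal(n,r)$ with $|u-s|\le1/n$ that piecewise satisfies
\begin{equation}\label{eq_u}
\ddot u\ge|\dot x|^2+\tfrac12n\gamma\,\dot u^2\qquad\text{for all $\dot x$.}
\end{equation}
\end{lemma}

\begin{proof}
Define
\begin{align*}
\phi_i&=s+n\gamma(s-s_i)(s-s_{i+1}),\\
\beta_e&=4r^2-|\hat x-e|^2,\\
\phi_{i,e}&=\phi_i-\gamma(s-s_i)+\beta_e/12.
\end{align*}
Note that $\phi_{i-1}-\phi_i=2\gamma(s-s_i)$. For $s_i\le s<s_{i+1}$, let $u$ be the maximum of the following functions: $\phi_i$; the function $\phi_{i-1}$, if $s\le s_i+\Delta$; and all $\phi_{i,e}$ with $e\in E_l$ and $s\ge s_{i,l}$. Then $|u-s|\le1/n$. We check that the list of functions changes only where this has no effect on $u$.

At $s=s_{i,l}$ and away from the screen, $\beta_e<0$ for $e\in E_l$. So the functions that enter the list are strictly below $\phi_i$. At $s=s_i+\Delta$, all $e\in E$ have entered, and one of them has $\beta_e\ge3r^2$. For this $e$,
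\[
\phi_{i,e}-\phi_{i-1}\ge r^2/4-3\gamma\Delta>0,
\]
so $\phi_{i-1}$ can leave the list. Finally, near $s=s_{i+1}$ all $\phi_{i,e}$ are below $\phi_i$, because $r^2/3<\gamma/n$. Hence $u=\phi_i$ on both sides of the sphere $s=s_{i+1}$.

It remains to verify \eqref{eq_u}. Each function in the list has the form $\phi(s)$ or $\phi(s)+\beta_e/12$, with $\phi''=2n\gamma$ and $|\phi'-1|\le3\gamma$. The second kind attains the maximum only where $\beta_e\ge0$. There $|\dot\beta_e|\le4r|\dot x|$ and $|\ddot\beta_e|\le6|\dot x|^2$, since for $|x|\ge1$ the first two derivatives of $\hat x$ are bounded by $|\dot x|$ and $3|\dot x|^2$. Thus each function attaining the maximum satisfies
\[
\ddot u\ge2n\gamma\dot s^2+\tfrac75|\dot x|^2,\qquad\dot u^2\le4\dot s^2+r^2|\dot x|^2.
\]
Since $nr^2$ is small, \eqref{eq_u} follows.
\end{proof}

The next lemma is where $m\ge3$ is needed. Call a continuous martingale $(X(t))_{2\le t\le3}$ in $\R^m$ \emph{spherical} if $|X(t)|^2\equiv t$. By It\^o's formula, the trace of its quadratic variation then grows at unit rate.

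\begin{lemma}\label{L_pass}
For every spherical martingale $X$ there is a spherical martingale $X'$ with $X'(2)=X(2)$ that keeps a distance of at least $r^2$ from $\Ccal(n,r)$, and such that each point of its path is within distance $C_mnr$ of the path of $X$. The constant $C_m$ depends only on $m$.
\end{lemma}

\begin{proof}
Let $2n\le i<3n$. We first describe $X'$ on $[s_i,s_i+\Delta]$, using randomness independent of $X$. Divide this interval into $J$ phases of length $33r^2$. Suppose phase $l$ starts at the position $x$. If some point of $E_l$ is within distance $10r$ of $\hat x$, let $e$ be that point. Otherwise let $e=\hat x$. Write $x=\alpha e+x^\perp$ with $x^\perp\perp e$, so that $\alpha\ge1$ and $|x^\perp|\le20r$. Since $m\ge3$, there is a two-dimensional subspace orthogonal to $e$ that contains $x^\perp$. Keep the component $\alpha e$ fixed, and let the other component move in this subspace as in Proposition~\ref{P_LR}\ref{LR4}. All these choices can be made measurably. The identity $|X'(t)|^2=t$ is preserved.

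During the phase, the distance from $X'$ to $\alpha e$ is at most $21r$ in the first case, and at most $6r$ in the second. Radial projection is $1$-Lipschitz outside the unit ball. So the direction of $X'$ remains at distance at least $4r$ from all $e'\in E_l\setminus\{e\}$, and $X'$ remains at distance at least $2r$ from the caps around these points. When $|t-s_{i,l}|\le4r^2$, phase $l$ has lasted at least $25r^2$. Then $X'(t)$ is at distance at least $5r$ from the axis $\R e$, whereas a cap around $e$ lies within distance $4r$ of that axis. For any $i$ and $l$, the identity $|X'(t)|^2=t$ keeps $X'(t)$ at distance at least $r^2$ from the sphere $s=s_{i,l}$ at all other times. So $X'$ keeps the required distance from the screen, however it is continued as a spherical martingale between these intervals.

On $[s_i+\Delta,s_{i+1}]$ we resume $X$ where it was interrupted, after a rotation and a dilation:
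\[
X'(t)=\lambda_iR_iX(t/\lambda_i^2),\qquad\lambda_i^2=\prod_{j=2n}^i(1+\Delta/s_j).
\]
Here $R_{2n-1}=I$, and $R_iR_{i-1}^{-1}$ is the smallest rotation that takes the direction of $X'(s_i)$ to that of $X'(s_i+\Delta)$. Since $(s_i+\Delta)/\lambda_i^2=s_i/\lambda_{i-1}^2$, with $\lambda_{2n-1}=1$, the pieces fit together continuously. As $R_i$ is known at time $s_i+\Delta$, the process $X'$ is a spherical martingale. Over $J$ phases the direction moves by at most $42Jr$. Hence $\|R_i-I\|\le42Jnr$, and also $\lambda_i-1\le n\Delta$. This gives the bound on the distance to the path of $X$.
\end{proof}

\subsection{The domain}

We use a sequence of ever finer screens. A smooth boundary cannot exclude a screen altogether, but it can exclude it from the region where $|z|$ is very small, and this is enough.

\begin{proof}[Proof of Theorem~\ref{T_counter}]
Fix $N>18/\min\{\eps,1\}$. For $k\ge k_0$, where $k_0$ will be large in terms of $m$ and $N$, put
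\[
n_k=4^k,\qquad r_k=\exp(-3^k),\qquad\rho_k=r_k^k,\qquad\Ccal_k=\Ccal(n_k,r_k).
\]

1. \emph{A martingale that avoids all screens.} Fix $x_0\in\R^m$ with $|x_0|^2=2$. Start from a planar spherical martingale with initial value $x_0$, and apply Lemma~\ref{L_pass} successively for $k=k_0,k_0+1,\ldots$. For large $k_0$ we have $C_mn_{k+1}r_{k+1}\le r_k^2/4$ and $\sum_{j\ge k}r_j^2\le2r_k^2$. So the martingale obtained at stage $j$ keeps a distance of at least $r_k^2/2$ from $\Ccal_k$ for every $k\le j$. By \eqref{eq_stab}, the compact set
\[
\Sigma=\{x\colon2\le|x|^2\le3\text{ and }\dist(x,\Ccal_k)\ge r_k^2/2\text{ for all }k\ge k_0\}
\]
satisfies $v_\Sigma(x_0)\ge1$.

2. \emph{Definition of $K$.} By mollification, choose smooth functions $\chi_k\colon\R^m\to[0,1]$ that equal one on $\Ccal_k$, vanish at distance $r_k^2/2$ or more from it, and have derivatives of order $j$ bounded by $C_{m,j}r_k^{-2j}$. Choose also a smooth $\chi_0\ge0$ that vanishes for $2\le|x|^2\le3$ and is at least one outside $G$. Then
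\[
\chi=\chi_0+\sum_{k\ge k_0}\rho_k\chi_k
\]
is $C^\infty$, vanishes on $\Sigma$, and is at least $\rho_k$ on $\Ccal_k$. By Sard's theorem there is $\eta\in(0,\rho_{k_0}/2)$ such that $\eta^2$ is a regular value of $\chi$. Let $K$ be the connected component containing $(x_0,0)$ of
\begin{equation}\label{eq_K}
\big\{(x,z)\in\R^m\times\C\colon|z-\eta e^{\mathrm iN|x|^2}|^2+\chi(x)\le\eta^2\big\}.
\end{equation}
The gradient of the defining function vanishes only where $z=\eta e^{\mathrm iN|x|^2}$ and $\nabla\chi=0$. So $\eta^2$ is a regular value of it, and $K$ is a connected $C^\infty$ domain. The set \eqref{eq_K} contains $\Sigma\times\{0\}$, and therefore $v(x_0,0)\ge1$.

In $O$ the inequality is strict, and reads $|z|^2+\chi(x)<2\eta\operatorname{Re}(\bar ze^{\mathrm iNs})$. Consequently, in $O$,
\[
x\in G,\qquad0<|z|<\rho_{k_0},\qquad\chi(x)<|z|,
\]
and $\vartheta=\arg(\bar ze^{\mathrm iNs})$ is a smooth function with values in $(-\pi/2,\pi/2)$. Locally, $\vartheta=Ns-\arg z$ up to a constant.

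3. \emph{A barrier at each scale.} At points of $O$ with $|z|\le\rho_k$ we have $x\notin\Ccal_k$. Let $u_k$ be the function of Lemma~\ref{L_barrier} for $\Ccal_k$. In a neighborhood of these points, define
\[
\Psi_k=\vartheta+N(u_k-s)+\kappa_k\log|z|,\qquad\kappa_k=\frac{4N}{\gamma n_k}.
\]
We claim that, where $|z|\le\rho_k$, this function piecewise satisfies
\begin{equation}\label{eq_Psi}
\dot\Psi=0\quad\Longrightarrow\quad\ddot\Psi\ge N(|\dot x|^2+|\dot z|^2).
\end{equation}
Up to a constant, each piece has the form $\Psi=Nu-\arg z+\kappa_k\log|z|$, where $u$ is smooth and satisfies \eqref{eq_u}. Write $\dot z=(\alpha+\mathrm i\beta)z$. The first two derivatives of $\log z$ are $\alpha+\mathrm i\beta$ and $\beta^2-\alpha^2-2\mathrm i\alpha\beta$. So $\dot\Psi=0$ means that $\beta=\kappa_k\alpha+N\dot u$, and then
\begin{align*}
\ddot\Psi&=N\ddot u+2\alpha\beta+\kappa_k(\beta^2-\alpha^2)\\
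&=N\ddot u+\kappa_k(\alpha^2+\beta^2)+2N\alpha\dot u\\
&\ge N\Big(\ddot u-\frac{2N}{\kappa_k}\dot u^2\Big)+\frac{\kappa_k}2(\alpha^2+\beta^2)\ge N|\dot x|^2+\frac{\kappa_k|\dot z|^2}{2|z|^2}.
\end{align*}
The last inequality is \eqref{eq_u}, as $2N/\kappa_k=n_k\gamma/2$. Since $\kappa_k\ge2N\rho_k^2$ for large $k_0$, the claim follows.

4. \emph{Gluing the barriers.} Put $c_{k_0}=0$ and
\[
c_{k+1}=c_k+\frac{3N}{n_k}+\kappa_k\log\frac1{\rho_{k+1}}.
\]
The increments are $O(k(3/4)^k)$, so for large $k_0$ all $c_k$ are at most one. On $O$, define
\[
\Psi=\max\{\Psi_k-c_k\colon k\ge k_0,\ |z|\le\rho_k\}.
\]
Locally only finitely many $k$ occur. Where $|z|=\rho_{k+1}$, the bounds $|u_j-s|\le1/n_j$ give $\Psi_{k+1}-c_{k+1}<\Psi_k-c_k$. Hence $\Psi$ is continuous and piecewise satisfies \eqref{eq_Psi}. It is also bounded. On the one hand, $\Psi\le\pi/2+N/n_{k_0}$. On the other hand, if $\rho_{k+1}<|z|\le\rho_k$, then $\Psi\ge\Psi_k-c_k\ge-\pi/2-c_{k+1}$. Thus $|\Psi|\le3$.

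5. \emph{The smallest solution.} Let $L\subset O$ be compact and nonempty, and let $y$ maximize $v_L+3\Psi/N$ over $L$. Take a smooth piece $\psi$ with $\psi\le\Psi$ near $y$ and $\psi(y)=\Psi(y)$, and put $\varphi=-3\psi/N$. Then $v_L-\varphi$ has a local maximum at $y$, while \eqref{eq_Psi} gives
\[
F(\nabla\varphi(y),\nabla^2\varphi(y))\ge3/2.
\]
Since $v_L$ is a subsolution, this forces $v_L(y)=0$. It follows that $v_L\le18/N$ everywhere. As $L$ was arbitrary, $w^*\le18/N<\min\{\eps,1\}$. By Theorem~\ref{T_extremal}, $w^*$ is a solution, and it differs from $v$ because $v(x_0,0)\ge1$.
\end{proof}

Theorem~\ref{T_main} follows from Theorem~\ref{T_unique}\ref{U1}--\ref{U2} and Theorem~\ref{T_counter}.

\end{document}
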